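\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in, centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jb}[1]{\langle#1\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short solution of the $\Lambda(p)$-set problem in Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
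\subjclass{43A46 (primary) 46B09, 46E30 (secondary)}

\begin{abstract}
We give a short, self-contained proof of Ryou's extension to Orlicz spaces of Bourgain's theorem on $\Lambda(p)$-sets. To bound a linear functional on a random set of characters, we build a test polynomial inside the set, one term at a time, always adding a character that is almost orthogonal to the current gradient of a smoothed Orlicz integral. One union bound shows that such a character is always available. The proof needs no chaining, no approximation at several scales and no estimate of distribution functions. We pass from finite to infinite sets by an integration by parts, in place of Littlewood--Paley theory.
\end{abstract}
\maketitle

\section{Introduction}
Write $e_n(x)=e^{2\pi i nx}$ for $x\in\bT=\bR/\bZ$. For $p>2$, one says that $S\subset\bZ$ is a \textit{$\Lambda(p)$-set} when all finite sums satisfy
\[
\Big\Vert\sum_{n\in S}a_ne_n\Big\Vert_{L^p(\bT)}\leq C\Big(\sum_{n\in S}|a_n|^2\Big)^{1/2}.
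\]
Rudin \cite{Rud60} showed that such a set has $O(N^{2/p})$ elements in $[-N,N]$, and for even $p$ he found $\Lambda(p)$-sets that are not $\Lambda(q)$-sets for any $q>p$. Bourgain \cite{Bour89} obtained such sets for every $p>2$ by selecting $N^{2/p}$ of $N$ characters at random, and in \cite{Bour89_2} he found them among the squares when $p>4$. His proof rests on decoupling, chaining and entropy estimates; see \cite{JLOV} for an exposition. Talagrand \cite{Tal95} gave a second proof by majorizing measures, which he later streamlined \cite[Section 19.3]{Tal21}. Ryou \cite{Ryou} used Talagrand's work to extend these results to Orlicz spaces. Recently Burstein, Iosevich and Krause \cite{BIK} gave an elementary proof of the finite $L^p$ theorem, which is the simplest earlier proof known to us.

The proofs in \cite{Tal21}, \cite{Ryou} and \cite{BIK} share a plan. One first proves a random restriction estimate in $L^r$, for an auxiliary larger exponent $r$. One then applies it twice, with different parameters, to get two bounds for the distribution function of a polynomial, and integrates them over different ranges. Ryou quotes the restriction estimate from Talagrand. In \cite{BIK} it is proved by a greedy approximation carried through about $\log N$ levels of accuracy. In this paper we prove Ryou's theorems directly, without any of these steps.

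We recall the setting. A \textit{nice Young function} is a convex function $\Phi:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$ and for which $\Phi(u)/u$ tends to $0$ at $0$ and to $\infty$ at $\infty$. We write $\Phi\in\Delta_2$ if $\Phi(2u)/\Phi(u)$ is bounded for large $u$. The norm of the Orlicz space $L^\Phi(\bT)$ and the constant of a set $S\subset\bZ$ are
\[
\norm{f}_\Phi=\inf\Big\{\lambda>0:\int\Phi(|f|/\lambda)\,dx\leq1\Big\},\qquad
K_\Phi(S)=\sup_{\norm{a}_{\ell^2}\leq1}\Big\Vert\sum_{n\in S}a_ne_n\Big\Vert_\Phi,
\]
where $a$ is finitely supported. The \textit{Matuszewska--Orlicz indices} $\alpha_\Phi^\infty$ and $\beta_\Phi^\infty$ are the limits of
\[
\frac{1}{\log t}\,\log\limsup_{u\to\infty}\frac{\Phi(tu)}{\Phi(u)}
\]
as $t\to0$ and as $t\to\infty$, respectively. They satisfy $1\leq\alpha_\Phi^\infty\leq\beta_\Phi^\infty$. We write $X\lesssim Y$ for $X\leq CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. Constants may depend on the Young functions, on fixed exponents and on the constants in the hypotheses, but not on $N$.

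\begin{defn}[\cite{Ryou}]
A set $S\subset\bZ$ is a \textit{$\Lambda(\Phi)$-set} if, for some nice Young function $\Phi_*$ with $\beta_{\Phi_*}^\infty<\alpha_\Phi^\infty$, every trigonometric polynomial $f$ with spectrum in $S$ satisfies $\norm{f}_\Phi\lesssim\norm{f}_{\Phi_*}$.
\end{defn}

The next three statements contain Theorems 1.4, 1.5 and 1.6 of \cite{Ryou}. The first is easy, and the main difficulty lies in the second.

\begin{thm}\label{T1}
Let $\Phi$ be a nice Young function. Every $\Lambda(\Phi)$-set $S$ satisfies
\[ |S\cap[-N,N]|\lesssim(\Phi^{-1}(N))^2\qquad\text{for all real }N\geq1. \]
\end{thm}

\begin{thm}\label{T2}
Let $\Phi_0,\Phi$ be nice Young functions with $\Phi\in\Delta_2$ and $\alpha_\Phi^\infty>\max(2,\beta_{\Phi_0}^\infty)$. Let $N\geq1$, and let $E\subset\bZ$ be a finite nonempty set with
\begin{equation}\label{hypE}
K_{\Phi_0}(E)\lesssim\frac{|E|^{1/2}}{\Phi_0^{-1}(N)}.
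\end{equation}
Put $M=\lceil(\Phi^{-1}(N))^2\rceil$, and let $J$ contain each element of $E$ independently with probability $\delta\leq M/|E|$. Then $\bE K_\Phi(J)\lesssim1$. More precisely,
\begin{equation}\label{tail}
\bP\big(K_\Phi(J)>Ct\big)\leq(2M)^{-t^2}\qquad\text{for all }t\geq1,
\end{equation}
where $C$ depends only on $\Phi_0$, $\Phi$ and the constant in \eqref{hypE}.
\end{thm}

\begin{thm}\label{T3}
Let $\Phi_0,\Phi_1$ be nice Young functions with $\Phi_1\in\Delta_2$ and $\alpha_{\Phi_1}^\infty>\max(2,\beta_{\Phi_0}^\infty)$. Let $E\subset\bZ$ be infinite, and suppose that the sets $E_N=\{n\in E:N\leq|n|\leq2N\}$ satisfy
\begin{equation}\label{hypEN}
K_{\Phi_0}(E_N)\lesssim\frac{|E_N|^{1/2}}{\Phi_0^{-1}(N)}\qquad\text{for all }N\in\bN.
\end{equation}
Then $E$ contains a $\Lambda(\Phi_1)$-set $S$ with $|S\cap[-N,N]|\approx(\Phi_1^{-1}(N))^2$ for large $N$. If $\Phi_2\in\Delta_2$ is any nice Young function with $\sup_{u\geq1}\Phi_2(u)/\Phi_1(u)=\infty$, then $S$ is not a $\Lambda(\Phi_2)$-set.
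\end{thm}

\begin{remark}\label{rem}
(1) Ryou assumes that $2\leq\alpha_{\Phi_0}^\infty$ and $\beta_{\Phi_0}^\infty<\alpha_\Phi^\infty$, which implies our condition on the indices. His probabilistic theorem is the bound for $\bE K_\Phi(J)$ when $N=\max E-\min E+1$ and $\delta=(\Phi^{-1}(N))^2/|E|$.

(2) The idea of the proof of Theorem \ref{T2} is as follows. Let $I(f)$ be a smooth version of $\int\Phi(|f|)\,dx$. If $f$ has $k$ frequencies, all in $J$, and its coefficients lie on a fixed grid, then all but $O(k)$ characters of $J$ are almost orthogonal to the gradient of $I$ at $f$. Given a functional $\ell$, we can therefore extend $f$ by one of the $O(k)$ characters of $J$ on which $|\ell|$ is largest, at a cost in $I$ that is essentially of second order. Repeating this, we reach a polynomial of bounded norm on which $\ell$ is at least a constant times $(\sum_{n\in J}|\ell(e_n)|^2)^{1/2}$.

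(3) Several ingredients have earlier sources. The closest work is \cite{BIK}. It already adds one character at a time, with one of four phases, controls a smooth potential by Taylor's formula, and takes a union bound over the sets of large coefficients of its gradients. Smoothness is also the basis of \cite{Tal95}, and sorting coefficients by size goes back to \cite{Bour89}. The difference here is that we follow directions in which the gradient is \emph{small}, and only directions in $J$. So nothing has to be approximated, and the union bound runs over $(CM/k)^{2k}$ polynomials on average instead of $|E|^{Ck}$, which leaves no logarithm to remove. Counting only witnesses that lie in the random set is a device familiar from the container method \cite{BMS,ST}. Testing a set on a well-behaved subset of proportional size is in the spirit of Pisier's characterization of Sidon sets \cite{Pis83}. Section \ref{sec:3} adapts arguments of Rudin, as \cite{Ryou} does, and the use of lacunary blocks in Section \ref{sec:5} follows \cite{Bour89,Ryou}.
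\end{remark}

\begin{ex}
The proof of Theorem \ref{T2} uses only that the $e_n$ are functions bounded by $1$ on a probability space, that \eqref{hypE} holds, and that $\bP(A\subset J)\leq\delta^{|A|}$ for all $A\subset E$. With $\Phi_0(u)=u^2$, $\Phi(u)=u^p$ and $N=|E|$, it therefore gives Bourgain's theorem for bounded orthogonal systems. It also applies when $J$ is uniformly distributed among the subsets of size $\lceil N^{2/p}\rceil$, and then \eqref{tail} recovers the polynomial failure bounds of \cite{BIK}.
\end{ex}

Section \ref{sec:2} contains the Taylor inequality on which both main proofs rest. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{sec:3}, \ref{sec:4} and \ref{sec:5}.

\section{Preliminaries}\label{sec:2}
Let $\Phi$ be a nice Young function. By convexity, $\Phi(u)/u$ is nondecreasing, $\Phi^{-1}(tu)\leq t\Phi^{-1}(u)$ for $t\geq1$, and
\begin{equation}\label{modular}
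\norm{f}_\Phi\leq\max\Big(1,\int\Phi(|f|)\,dx\Big).
\end{equation}
For any fixed $c>0$ and all $v\geq u\geq c$, we have
\begin{equation}\label{index}
\frac{\Phi(v)}{\Phi(u)}\gtrsim\Big(\frac vu\Big)^p\quad\text{if }p<\alpha_\Phi^\infty,\qquad
\frac{\Phi(v)}{\Phi(u)}\lesssim\Big(\frac vu\Big)^q\quad\text{if }q>\beta_\Phi^\infty.
\end{equation}
Indeed, by the definition of the indices, each inequality holds with constant $1$ for one fixed ratio $v/u>1$ and all large $u$. Iteration and monotonicity give the rest.

In the remainder of this section, $\Phi\in\Delta_2$ and $\alpha_\Phi^\infty>2$. Put $\jb z=(1+|z|^2)^{1/2}$ for $z\in\bC=\bR^2$. We fix a smooth radial function $W:\bC\to\bR$ such that
\begin{equation}\label{W}
W(z)\geq\Phi(\jb z),\qquad|\nabla^jW(z)|\lesssim\frac{\Phi(\jb z)}{\jb z^j}\quad\text{for }j=0,1,2.
\end{equation}
If $\Phi(u)=u^p$, one can take $W(z)=\jb z^p$. In general, take $W(z)=w(\jb z)$ with $w(u)=\int\Phi(s)\rho(s/u)u^{-1}\,ds$, where $\rho\geq0$ is smooth, is supported in $(1,2)$ and has integral $1$. Then $w\geq\Phi$, and differentiation under the integral gives $|w^{(j)}(u)|\lesssim u^{-j}\Phi(2u)\lesssim u^{-j}\Phi(u)$ for $u\geq1$. The chain rule yields \eqref{W}.

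We regard $\nabla W$ as complex valued. For bounded functions $f$ and $g$, define
\[
I(f)=\int W(f)\,dx,\qquad D_f(g)=\frac1{I(f)}\int\overline{\nabla W(f)}\,g\,dx.
\]
Then $I(f)\geq\Phi(1)$, and so $\norm f_\Phi\lesssim I(f)$ by \eqref{modular}. Also $D_0=0$, since $W$ is radial.

\begin{lem}\label{taylorlem}
For bounded functions $f,g,h$, we have
\begin{equation}\label{hess}
\int|\nabla^2W(f)|\,|g|\,|h|\,dx\lesssim I(f)\norm g_\Phi\norm h_\Phi.
\end{equation}
If $\norm g_\Phi\leq R$, then, with $C$ depending only on $\Phi$ and $R$,
\begin{equation}\label{taylor}
I(f+g)\leq I(f)\exp\big(|D_f(g)|+C\norm g_\Phi^2\big).
\end{equation}
\end{lem}
\begin{proof}
For \eqref{hess}, assume that $\norm g_\Phi=\norm h_\Phi=1$, and put $v=\max(\jb f,|g|,|h|)$. By \eqref{W}, and \eqref{index} with $p=2$, the integrand is
\[ \lesssim\Phi(\jb f)\,v^2/\jb f^2\lesssim\Phi(v)\leq\Phi(\jb f)+\Phi(|g|)+\Phi(|h|). \]
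The right side has integral at most $I(f)+2\lesssim I(f)$.

Now let $\norm g_\Phi\leq R$ and $0\leq t\leq1$. Since $\jb{f+tg}\leq(1+R)\max(\jb f,|g|/R)$, the $\Delta_2$ condition gives $I(f+tg)\lesssim I(f)+1\lesssim I(f)$. By \eqref{hess}, the second derivative of $t\mapsto I(f+tg)$ is then $O(I(f)\norm g_\Phi^2)$. The first derivative at $0$ is $I(f)\re D_f(g)$, so \eqref{taylor} follows from Taylor's formula and $1+s\leq e^s$.
\end{proof}

\section{Size of \texorpdfstring{$\Lambda(\Phi)$}{Lambda(Phi)}-sets}\label{sec:3}
\begin{lem}\label{equiv}
Every $\Lambda(\Phi)$-set $S$ has $K_\Phi(S)<\infty$. The converse holds if $\alpha_\Phi^\infty>2$.
\end{lem}
\begin{proof}
Choose $\beta_{\Phi_*}^\infty<q<p<\alpha_\Phi^\infty$, and let $f$ be a polynomial with spectrum in $S$. By \eqref{modular}, \eqref{index} and H\"older's inequality, there is $\theta=\theta(p,q)\in(0,1)$ such that
\[ \norm f_\Phi\lesssim\norm f_{\Phi_*}\lesssim\norm f_q\leq\norm f_1^\theta\norm f_p^{1-\theta}\lesssim\norm f_2^\theta\norm f_\Phi^{1-\theta}. \]
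Hence $\norm f_\Phi\lesssim\norm f_2$. For the converse, take $\Phi_*(u)=u^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $A=S\cap[-N,N]$ and $f=\sum_{n\in A}e_n$. Since $\re f(x)\geq|A|/2$ for $|x|\leq1/(6N)$, we have
\[ \frac{|A|}{6\Phi^{-1}(N)}\leq\frac{|A|}{2\Phi^{-1}(3N)}\leq\norm f_\Phi\leq K_\Phi(S)|A|^{1/2}, \]
and $K_\Phi(S)$ is finite by Lemma \ref{equiv}.
\end{proof}

\section{Probabilistic estimate for \texorpdfstring{$\Lambda(\Phi)$}{Lambda(Phi)}-sets}\label{sec:4}
Throughout this section the hypotheses of Theorem \ref{T2} are in force. For $1\leq k\leq M$, let $\cF_k$ be the family of \textit{test polynomials}
\[ f=\frac1{\sqrt M}\sum_{n\in A}\omega_nr_ne_n, \]
where $A\subset E$, $|A|=k$, $\omega_n\in\{\pm1,\pm i\}$, and the $r_n$ are positive integers with $\sum r_n^2\leq4M$. We identify $f$ with its list of coefficients and call $A$ its spectrum. By the Cauchy--Schwarz inequality, $|f|\leq2\sqrt k$, and hence $\jb f\leq3\sqrt k$.

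The first lemma is the only place where \eqref{hypE} is used. In Bourgain's case, where $\Phi(u)=u^p$, $\Phi_0(u)=u^2$ and $N=|E|$, it is just Bessel's inequality, because $\norm{\nabla W(f)}_2^2\lesssim k^{p/2-1}I(f)$ and $\delta\lesssim M^{1-p/2}$.

\begin{lem}\label{bessel}
There are constants $C_0>0$ and $0<\gamma\leq1$ such that
\[ \delta\sum_{n\in E}|D_f(e_n)|^2\leq C_0\Big(\frac kM\Big)^{2\gamma}\qquad\text{for all }1\leq k\leq M\text{ and }f\in\cF_k. \]
\end{lem}
\begin{proof}
Choose $\beta_{\Phi_0}^\infty<q<p<\alpha_\Phi^\infty$ with $p\leq3q$, and define $\gamma$ by $p/q=1+2\gamma$. Let $1\leq u\leq3\sqrt k$ and $v=3\sqrt M$, and define $a,b$ by $\Phi_0(a)=\Phi(u)$ and $\Phi_0(b)=\Phi(v)$. Since $\Phi\in\Delta_2$, we have $\Phi(v)\lesssim N$, so $b\lesssim\Phi_0^{-1}(N)$. By \eqref{index},
\[ \Big(\frac vu\Big)^p\lesssim\frac{\Phi(v)}{\Phi(u)}=\frac{\Phi_0(b)}{\Phi_0(a)}\lesssim\Big(\frac ba\Big)^q,
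\quad\text{whence}\quad
\frac au\lesssim\Big(\frac uv\Big)^{2\gamma}\frac bv\lesssim\lambda:=\Big(\frac kM\Big)^\gamma\frac{\Phi_0^{-1}(N)}{\sqrt M}. \]
Considering $s\leq a$ and $s>a$ separately, we get for every $s\geq0$
\[ \frac{\Phi(u)}u\,s=\frac au\cdot\frac{\Phi_0(a)}a\,s\leq\frac au\big(\Phi_0(a)+\Phi_0(s)\big)\lesssim\lambda\big(\Phi(u)+\Phi_0(s)\big). \]
Take $u=\jb{f(x)}$ and $s=|g(x)|/\norm g_{\Phi_0}$, and integrate. By \eqref{W}, this gives $|D_f(g)|\lesssim\lambda\norm g_{\Phi_0}$ for all bounded $g$. The supremum over $g=\sum_{n\in E}c_ne_n$ with $\norm c_{\ell^2}\leq1$ yields
\[ \sum_{n\in E}|D_f(e_n)|^2\lesssim\lambda^2K_{\Phi_0}(E)^2\lesssim\Big(\frac kM\Big)^{2\gamma}\frac{|E|}M. \]
It remains to recall that $\delta|E|\leq M$.
\end{proof}

For $f\in\cF_k$ with spectrum $A$, define the set of \textit{bad frequencies}
\[ B(f)=\Big\{n\in E\setminus A:|D_f(e_n)|^2>\frac{C_0}k\Big(\frac kM\Big)^\gamma\Big\}. \]
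This set is not random, and Lemma \ref{bessel} shows that
\begin{equation}\label{bad}
\delta|B(f)|\leq k(k/M)^\gamma.
\end{equation}
Given a positive integer $L$, we call $J$ \textit{$L$-regular} if $|J|\leq LM$ and if $|J\cap B(f)|\leq Lk$ whenever $1\leq k\leq M$ and $f\in\cF_k$ has spectrum in $J$.

\begin{lem}\label{union}
If $L\geq30/\gamma$, then $J$ is $L$-regular with probability at least $1-(2M)^{-\gamma L/2}$.
\end{lem}
\begin{proof}
At most $4^k\binom{4M}k$ members of $\cF_k$ have a given spectrum, because the partial sums of the $r_n^2$ form a $k$-element subset of $\{1,\dots,4M\}$ that determines the $r_n$. If regularity fails for $f\in\cF_k$, then $J$ contains the spectrum of $f$ and $Lk$ further elements from $B(f)$. By \eqref{bad} and the bound $\binom ab\leq(ea/b)^b$, the probability that this happens for some $f\in\cF_k$ is at most
\[
\binom{|E|}k4^k\binom{4M}k\max_{f\in\cF_k}\binom{|B(f)|}{Lk}\delta^{k+Lk}
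\leq\Big(\frac{4eM}k\Big)^{2k}\Big(\frac eL\Big(\frac kM\Big)^\gamma\Big)^{Lk}=:P_k.
\]
In the same way, $\bP(|J|>LM)\leq\binom{|E|}{LM}\delta^{LM}\leq(e/L)^{LM}\leq P_M$.

The assumption on $L$ gives $e/L\leq(4e)^{-\gamma}$ and $\gamma L\geq4$. Also $(eM/k)^k\geq e^kM/k\geq M$. Therefore
\[ P_k\leq(4eM/k)^{(2-\gamma L)k}\leq(4^kM)^{-\gamma L/2}, \]
and the probability of failure is at most $2\sum_{k}P_k\leq4(4M)^{-\gamma L/2}\leq(2M)^{-\gamma L/2}$.
\end{proof}

\begin{prop}\label{greedy}
If $J$ is $L$-regular, then $K_\Phi(J)\leq C\sqrt L$, with $C$ independent of $L$.
\end{prop}
\begin{proof}
By the Hahn--Banach theorem and the Cauchy--Schwarz inequality, it is enough to show that $\sum_{n\in J}|\ell(e_n)|^2\lesssim L$ for every linear functional $\ell$ of norm $1$ on $L^\Phi$. List $J$ in order of decreasing $|\ell(e_n)|$. Let $m=\lceil|J|/(2L)\rceil\leq M$, and for $0\leq k<m$ let $y_k$ be the value of $|\ell(e_n)|$ at position $2Lk+1$ of the list. Then
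\[ \sum_{n\in J}|\ell(e_n)|^2\leq2LY^2,\qquad\text{where }Y=\Big(\sum_{k<m}y_k^2\Big)^{1/2}. \]
We must prove that $Y\lesssim1$, and we may assume that $Y>0$. Let $b_k$ be the least multiple of $M^{-1/2}$ that exceeds $y_k/Y$. Since $m\leq M$, the triangle inequality in $\ell^2$ gives $\sum b_k^2\leq4$.

Starting from $f_0=0$, with $B(f_0)=\emptyset$, we construct polynomials $f_k\in\cF_k$, $1\leq k\leq m$, with spectrum in $J$. Suppose that $f_k$ is given and $k<m$. Among the first $2Lk+1$ elements of the list, at most $k$ lie in the spectrum of $f_k$ and at most $Lk$ lie in $B(f_k)$. Let $n_k$ be one of the others. Then $|\ell(e_{n_k})|\geq y_k$, so some $\omega_k\in\{\pm1,\pm i\}$ has $\re\ell(\omega_ke_{n_k})\geq y_k/\sqrt2$. Put
\[ f_{k+1}=f_k+b_k\omega_ke_{n_k}\in\cF_{k+1}. \]

By \eqref{taylor} and the inequality $st\leq s^2+t^2$,
\[ I(f_{k+1})\leq I(f_k)\exp\big(|D_{f_k}(e_{n_k})|^2+Cb_k^2\big). \]
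We multiply these inequalities. Since $D_0=0$ and $n_k\notin B(f_k)$, we obtain
\[ I(f_m)\leq I(0)\exp\Big(\frac{C_0}{M^\gamma}\sum_{k=1}^Mk^{\gamma-1}+4C\Big)\leq I(0)\exp\Big(\frac{C_0}\gamma+4C\Big). \]
Consequently,
\[ \frac Y{\sqrt2}\leq\sum_{k<m}\frac{b_ky_k}{\sqrt2}\leq\re\ell(f_m)\leq\norm{f_m}_\Phi\lesssim I(f_m)\lesssim1.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Lemma \ref{union} and Proposition \ref{greedy} with $L=\lceil30t^2/\gamma\rceil$ give \eqref{tail}. Integrating in $t$, we get $\bE K_\Phi(J)\lesssim1+\int_1^\infty2^{-t^2}\,dt\lesssim1$.
\end{proof}

\section{Existence of \texorpdfstring{$\Lambda(\Phi)$}{Lambda(Phi)}-sets of maximal density}\label{sec:5}
In \cite{Ryou}, the finite sets are joined by a Littlewood--Paley inequality in $L^\Phi$, obtained by transference and interpolation. We use \eqref{taylor} once more instead. The linear term is small for the usual reason that lacunary sums resemble martingales: each block oscillates faster than the sum of the preceding ones.

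\begin{lem}\label{glue}
Let $\Phi\in\Delta_2$ be a nice Young function with $\alpha_\Phi^\infty>2$. For $r\geq1$, let $S_r\subset\{n\in\bZ:4^r\leq|n|\leq2\cdot4^r\}$, and suppose that $K_\Phi(S_r)\lesssim1$ uniformly in $r$. Then $K_\Phi(\bigcup_rS_r)\lesssim1$.
\end{lem}
\begin{proof}
Consider a finite sum $g=\sum_rg_r$, where $g_r$ has spectrum in $S_r$ and the numbers $c_r=\norm{g_r}_2$ satisfy $\sum c_r^2\leq1$. Let $f_r=\sum_{s<r}g_s$, and let $G_r$ be the primitive of $g_r$ with mean zero. Since $g_r$, $G_r$ and $g_r'$ all have spectrum in $S_r$, the hypothesis and Parseval's identity give
\[ \norm{g_r}_\Phi\lesssim c_r,\qquad\norm{G_r}_\Phi\lesssim4^{-r}c_r,\qquad\norm{f_r'}_\Phi\leq\sum_{s<r}\norm{g_s'}_\Phi\lesssim\sum_{s<r}4^sc_s. \]
We integrate by parts and apply \eqref{hess} to find that
\[ |D_{f_r}(g_r)|\leq\frac1{I(f_r)}\int|\nabla^2W(f_r)|\,|f_r'|\,|G_r|\,dx\lesssim\sum_{s<r}4^{s-r}c_sc_r. \]
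Now apply \eqref{taylor} to $f_{r+1}=f_r+g_r$ for each $r$. Since $2c_sc_r\leq c_s^2+c_r^2$, we conclude that
\[ \norm g_\Phi\lesssim I(g)\leq I(0)\exp\Big(C\sum_r\sum_{s\leq r}4^{s-r}c_sc_r\Big)\lesssim1.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We first check that $E_N$ is large enough to select from. Choose $\beta_{\Phi_0}^\infty<q<p<\alpha_{\Phi_1}^\infty$. If $E_N\neq\emptyset$, then $K_{\Phi_0}(E_N)\gtrsim1$, so \eqref{hypEN} and \eqref{index} give $|E_N|\gtrsim(\Phi_0^{-1}(N))^2\gtrsim N^{2/q}$. If moreover $N$ is large, it follows that $E_{N+1}\supset E_N\setminus\{\pm N\}$ is nonempty too. Since $E$ is infinite, we thus have $|E_N|\gtrsim N^{2/q}$ for all large $N$. On the other hand, $m_N:=(\Phi_1^{-1}(N))^2\lesssim N^{2/p}$. Hence $m_N\leq|E_N|$ for all large $N$.

For such $N$, apply Theorem \ref{T2} to $E_N$ with $\Phi=\Phi_1$ and $\delta=m_N/|E_N|$. By \eqref{tail} with $t=1$, we have $K_{\Phi_1}(J)\leq C$ with probability at least $1/2$. By Chebyshev's inequality, $\bP(|J|<m_N/2)\leq4/m_N$, which tends to $0$. So for every large $r$ there is a set $S_r\subset E_{4^r}$ with
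\[ K_{\Phi_1}(S_r)\leq C,\qquad|S_r|\geq\tfrac12(\Phi_1^{-1}(4^r))^2. \]
Their union $S$ is a $\Lambda(\Phi_1)$-set by Lemmas \ref{glue} and \ref{equiv}. For large real $N$, choose $r$ with $2\cdot4^r\leq N<8\cdot4^r$. Then
\begin{equation}\label{lower}
|S\cap[-N,N]|\geq|S_r|\gtrsim(\Phi_1^{-1}(N))^2,
\end{equation}
and Theorem \ref{T1} gives the reverse inequality.

Finally, suppose that $S$ is a $\Lambda(\Phi_2)$-set, where $\Phi_2\in\Delta_2$. By \eqref{lower} and Theorem \ref{T1}, there is a constant $C'$ with $\Phi_1^{-1}(N)\leq C'\Phi_2^{-1}(N)$ for all large $N$. Taking $N=\Phi_1(u)$, we obtain $\Phi_2(u)\lesssim\Phi_2(u/C')\leq\Phi_1(u)$ for all large $u$. Therefore $\sup_{u\geq1}\Phi_2(u)/\Phi_1(u)<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS}
J.~Balogh, R.~Morris and W.~Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. \textbf{28} (2015), 669--709.

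\bibitem{Bour89}
J.~Bourgain, \emph{Bounded orthogonal systems and the $\Lambda(p)$-set problem}, Acta Math. \textbf{162} (1989), 227--245.

\bibitem{Bour89_2}
J.~Bourgain, \emph{On $\Lambda(p)$-subsets of squares}, Israel J. Math. \textbf{67} (1989), 291--311.

\bibitem{BIK}
W.~Burstein, A.~Iosevich and B.~Krause, \emph{Bourgain's $\Lambda(p)$ selection theorem: a greedy proof with polynomial failure bounds}, arXiv:2609.12566 (2026).

\bibitem{JLOV}
H.~Jung, B.~Langowski, A.~Ortiz and T.~Vu, \emph{Expository article: ``Bounded orthogonal systems and the $\Lambda(p)$-set problem'' by Jean Bourgain}, arXiv:2504.18533 (2025).

\bibitem{Pis83}
G.~Pisier, \emph{Arithmetic characterizations of Sidon sets}, Bull. Amer. Math. Soc. (N.S.) \textbf{8} (1983), 87--89.

\bibitem{Rud60}
W.~Rudin, \emph{Trigonometric series with gaps}, J. Math. Mech. \textbf{9} (1960), 203--227.

\bibitem{Ryou}
D.~Ryou, \emph{A variant of the $\Lambda(p)$-set problem in Orlicz spaces}, Math. Z. \textbf{302} (2022), 2545--2566.

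\bibitem{ST}
D.~Saxton and A.~Thomason, \emph{Hypergraph containers}, Invent. Math. \textbf{201} (2015), 925--992.

\bibitem{Tal95}
M.~Talagrand, \emph{Sections of smooth convex bodies via majorizing measures}, Acta Math. \textbf{175} (1995), 273--300.

\bibitem{Tal21}
M.~Talagrand, \emph{Upper and Lower Bounds for Stochastic Processes: Decomposition Theorems}, 2nd ed., Springer, Cham, 2021.

\end{thebibliography}

\end{document}
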